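\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbv}{\mathfrak{diff}^{bv}(K)}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Sacksteder's theorem under Denjoy's hypothesis and groups of diffeomorphisms of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denjoy's theorem on circle diffeomorphisms only requires a derivative of bounded variation. Sacksteder's extension of it to pseudogroups and codimension one foliations is classically proved for Lipschitz derivatives. We show that bounded variation suffices there too, even if the derivative is discontinuous. We then study the homeomorphisms of a Cantor set $K\subset\R$ which have this regularity. A finitely generated group of them is virtually abelian or contains a free subsemigroup on two generators, and it has a finite orbit or contains a nonabelian free subgroup. In particular, it is finite if it is periodic. Malicet and Militon proved these statements for Lipschitz derivatives. We also show that such a group is finite if it has Kazhdan's property (T).
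\end{abstract}

\section{Introduction}

A \emph{Cantor set} in the line is a nonempty compact subset of $\R$ with empty interior and no isolated point. A \emph{gap} of a compact subset of $\R$ is a bounded connected component of its complement.

Cantor sets arise as minimal sets of group actions and of foliations. Funar and Neretin \cite{FN} attached a group of diffeomorphisms to each of them. Malicet and Militon \cite{MM1,MM2} proved strong restrictions on the subgroups of this group, assuming that derivatives are Lipschitz. That assumption is needed for their main tool, Sacksteder's theorem. On the circle and on the interval, the corresponding results of Denjoy \cite{Den} and Navas \cite{Nav2} only need derivatives of bounded variation, a discrepancy which is pointed out in \cite{MM1}. In this article, we remove it. We work in the following class.

\begin{definition}
A homeomorphism $f$ between two intervals of $\R$ is \emph{of class $bv$} if it is bi-Lipschitz and $\log|f'|$ agrees almost everywhere with a function of bounded variation.
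\end{definition}

This class is stable under composition and inversion. On compact intervals, it contains the $C^{1+bv}$-diffeomorphisms, hence the $C^{1+Lip}$ ones. It also contains the homeomorphisms which are piecewise of this kind, such as the piecewise affine ones.

\begin{definition}
Let $K\subset\R$ be a Cantor set. We denote by $\dbv$ the group of homeomorphisms of $K$ which agree, near each point of $K$, with a homeomorphism of class $bv$ between open intervals.
\end{definition}

It contains the groups $\mathfrak{diff}^{1+Lip}(K)$ and $\mathfrak{diff}^{r}(K)$, $r\geq 2$, of \cite{FN,MM1}.

\subsection{Sacksteder's theorem}

\begin{definition}
Let $\Lambda\subset\R$ be a compact set with empty interior. A \emph{system} on $\Lambda$ is a finite set $S$ of homeomorphisms $s:U_s\to V_s$ of class $bv$ between bounded open intervals such that
\begin{enumerate}
\item the set $S$ is stable under inversion;
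\item for each $s$ in $S$, the set $U_s\cap\Lambda$ is compact and $s(U_s\cap\Lambda)=V_s\cap\Lambda$.
\end{enumerate}
\end{definition}

A \emph{word} is a composition of elements of $S$, on the open set where it makes sense. The \emph{orbit} of a point is the set of its images under words. A fixed point of a word is \emph{contracting} if the word is Lipschitz with constant less than $1$ in a neighbourhood of it. For $C^1$ maps, this is a hyperbolic attracting fixed point.

\begin{theorem}\label{main}
Let $S$ be a system on $\Lambda$. Let $x_0$ be an endpoint of a connected component of $\R\setminus\Lambda$, and suppose that $x_0$ is an accumulation point of its own orbit. Then every neighbourhood of $x_0$ contains a point of the closure of this orbit which is a contracting fixed point of some word.

In particular, if $\Lambda$ is a Cantor set in which every orbit is dense, some word has a contracting fixed point in $\Lambda$.
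\end{theorem}

\begin{corollary}\label{foliation}
Consider a codimension one foliation of a closed manifold which is transversely of class $C^{1+bv}$. Each of its exceptional minimal sets contains a leaf with nontrivial linear holonomy.
\end{corollary}

For Lipschitz derivatives, this is Sacksteder's theorem \cite{Sac} (see \cite[Theorem 3.2.2]{Nav}), which builds on work of Schwartz \cite{Sch}. When there is no invariant measure, $C^1$ versions are due to Hurder and to Deroin, Kleptsyn and Navas (see \cite{DKN}). When there is one, bounded variation was known to suffice for finitely generated groups acting on the circle, because one can apply Denjoy's theorem to a single element with irrational rotation number. A pseudogroup need not contain such an element, and we have not found the general case in the literature.

\begin{remark}
Bounded variation cannot be replaced by bounded $p$-variation for any $p>1$. Indeed, for every $\alpha<1$, some $C^{1+\alpha}$ circle diffeomorphism has a Cantor minimal set and no periodic point \cite[Chapter X]{Her}.
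\end{remark}

The argument of Schwartz and Sacksteder bounds the total length of a family of intervals which may overlap heavily, so it gives no control on a variation. Instead, we spread one well-chosen interval over the whole orbit and stop at the first overlap. Until then, the images are disjoint, as in Denjoy's proof. The interval is chosen so that the first overlap has to be an inclusion, and this inclusion is the desired contraction. The proof is given in Section 2.

\subsection{Free subsemigroups, free subgroups and the Burnside property}

From now on, $K$ is a Cantor set in $\R$.

\begin{theorem}\label{semi}
A finitely generated subgroup of $\dbv$ either is virtually abelian or contains a free subsemigroup on two generators.
\end{theorem}

A group is \emph{periodic} if all its elements have finite order. Neither a periodic group nor a group of subexponential growth contains a free subsemigroup on two generators. Hence we obtain the following.

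\begin{corollary}
Finitely generated periodic subgroups of $\dbv$ are finite. Finitely generated subgroups of subexponential growth are virtually abelian.
\end{corollary}

For $\mathfrak{diff}^{1+Lip}(K)$, these are the main results of \cite{MM1}, where it is also observed that Theorem \ref{semi} fails in class $C^1$. Our proof, in Section 3, keeps the overall plan of \cite{MM1}: reduce to a neighbourhood of the global fixed points and study commutators there. The local study is different and shorter. It follows the gaps of $K$, and it does not use Kopell's lemma, H\"older's theorem or Rosenblatt's theorem.

We also need the following result, which requires no regularity.

\begin{theo}[Malicet--Militon \cite{MM2}]
A group of locally monotonic homeomorphisms of a compact subset of $\R$ either contains a nonabelian free subgroup or preserves a probability measure.
\end{theo}

\begin{corollary}\label{tits}
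A finitely generated subgroup of $\dbv$ either has a finite orbit or contains a nonabelian free subgroup.
\end{corollary}

This was proved for Thompson's groups $V_n$ in \cite{HM} and in class $C^2$ in \cite{MM2}. The examples of \cite{Her} show that it fails in class $C^{1+\alpha}$ for every $\alpha<1$.

\subsection{Kazhdan's property (T)}

\begin{theorem}\label{kazhdan}
Every morphism from a discrete group with property (T) to $\dbv$ has finite image.
\end{theorem}

In \cite{MM1}, a statement of this kind is obtained in class $C^2$ for almost simple groups containing a suitable nilpotent subgroup, such as the finite index subgroups of $SL_n(\Z)$, $n\geq3$. Theorem \ref{kazhdan} also covers cocompact lattices in simple Lie groups of higher rank and lattices in $Sp(n,1)$, $n\geq2$. Its model is Navas' theorem for $C^{1+\alpha}$ circle diffeomorphisms with $\alpha>1/2$ \cite{Nav3}. We prove it in Section 4.

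\begin{remark}
All our results are one-dimensional. They do not settle the problems on surfaces which motivate this subject, namely the Burnside problem for homeomorphisms of the sphere and Ghys' question on a Tits alternative for surface diffeomorphisms (see \cite{HM}).
\end{remark}

\section{Contracting fixed points}

\subsection{Distortion}

We write $|A|$ for the length of an interval $A$. Let $f$ be of class $bv$ and let $\lambda_f$ be the variation measure of $\log|f'|$, which is a finite measure. For an interval $A$ in the domain of $f$, set
$$\dist(f,A)=\mathop{\mathrm{ess\,sup}}_A\log|f'|-\mathop{\mathrm{ess\,inf}}_A\log|f'|.$$
We use the following standard facts.
\begin{enumerate}
\item $\dist(gf,A)\leq\dist(f,A)+\dist(g,f(A))$.
\item $\dist(f,A)\leq\lambda_f(\mathrm{int}\,A)$. In particular, $\dist(f,[y,p])\to0$ as $y\to p^-$.
\item If $\dist(f,A)\leq\log C$, then the mean slopes $|f(B)|/|B|$ of any two subintervals $B$ of $A$ differ by a factor at most $C$. The same holds for a mean slope and almost every value of $|f'|$ on $A$.
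\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

We first reduce to the case where all the elements of $S$ are increasing. Translate everything into $(0,+\infty)$ and let $\sigma(x)=-x$. Replace each increasing $s$ by the two maps $s$ and $\sigma s\sigma$, and each decreasing $s$ by the two maps $\sigma s$ and $s\sigma$. We obtain a system of increasing maps on $\Lambda\cup\sigma(\Lambda)$. It is symmetric under $\sigma$, and the map $x\mapsto|x|$ sends its words and orbits to those of $S$.

The new orbit $O$ of $x_0$ accumulates at $x_0$ or at $\sigma(x_0)$. In the second case, the invariant set $\overline O$ contains $\sigma(x_0)$, hence its orbit $\sigma(O)$, which accumulates at $x_0$. So $O$ accumulates at $x_0$ in both cases, and it suffices to treat the new system.

We therefore assume that the elements of $S$ are increasing. Up to a reflection, we also assume that $x_0$ is isolated on the left in $\Lambda$. Then every point of its orbit is isolated on the left and accumulated on the right in $\Lambda$.

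Choose $\rho>0$ such that $[x-\rho,x+\rho]\subset U_s$ whenever $s\in S$ and $x\in U_s\cap\Lambda$. Set
$$\lambda=\sum_{s\in S}\lambda_s,\qquad C=e^{4\lambda(\R)}.$$
Enumerate the orbit of $x_0$ without repetition as $y_0=x_0,y_1,y_2,\ldots$, in such a way that for each $n\geq1$ we have $y_n=s_n(y_{n'})$ for some $n'<n$ and some $s_n\in S$. Define words by $\alpha_0=\mathrm{id}$ and $\alpha_n=s_n\alpha_{n'}$, so that $\alpha_n(x_0)=y_n$. Let $\Gamma_n$ be the component of $\R\setminus\Lambda$ whose right endpoint is $y_n$.

\begin{lemma}\label{left}
There is $\eta>0$ such that, for every $n$, the word $\alpha_n$ is defined on $J=[x_0-\eta,x_0]$, with $\alpha_n(J)\subset\Gamma_n\cup\{y_n\}$ and $|\alpha_n(J)|\leq\rho$.
\end{lemma}

\begin{proof}
The intervals $\Gamma_n$ are pairwise disjoint, so $|\Gamma_n|\leq\rho$ for all $n$ larger than some $n_0$. By continuity, we can choose $\eta$ so that the statement holds for $n\leq n_0$. For $n>n_0$, we argue by induction. The interval $\alpha_{n'}(J)$ lies in $[y_{n'}-\rho,y_{n'}]$, hence in the domain of $s_n$. Its image meets $\Lambda$ only at $y_n$. So this image lies in $\Gamma_n\cup\{y_n\}$ and has length at most $\rho$.
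\end{proof}

Fix any $\varepsilon$ with $0<\varepsilon<\eta/(2C^4)$ and a point $z\in\Lambda\cap(x_0,x_0+\varepsilon]$. Let $(x_1,x_2)$ be a gap of $\Lambda$ of \emph{maximal length} among those contained in $[x_0,z]$. Set
$$\ell=x_2-x_1,\qquad T=[x_0,x_2],\qquad L=J\cup T.$$
Note that $\ell\leq|T|\leq\varepsilon$.

\begin{lemma}\label{overlap}
There are indices $m\neq n$ such that the words $\alpha_m$ and $\alpha_n$ are defined on $L$, both have distortion at most $\log C$ on $L$, and the interiors of $\alpha_m(T)$ and $\alpha_n(T)$ meet.
\end{lemma}

We postpone the proof of this lemma and first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
As $y_m\neq y_n$, we can name the two words $\alpha$ and $\beta$ so that $\beta(x_0)<\alpha(x_0)$. Then $\alpha(x_0)$ is in the interior of $\beta(T)$. Let $a$ and $b$ be the mean slopes of $\alpha$ and $\beta$ on $L$. Almost everywhere on $L$,
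$$a/C\leq\alpha'\leq Ca\qquad\text{and}\qquad b/C\leq\beta'\leq Cb.$$

The point $y=\beta^{-1}\alpha(x_0)$ belongs to $\Lambda\cap(x_0,x_2)$. It is accumulated on the right by $\Lambda$, so $y<x_1$. It is isolated on the left, so it is the right endpoint of a gap $\Gamma\subset T$. By maximality, $|\Gamma|\leq\ell$. By Lemma \ref{left}, we have $\alpha(J)\subset\beta(\overline\Gamma)$. Hence $a\eta/C\leq Cb\ell$, that is,
$$a\leq C^2\,b\,\ell/\eta.$$
It follows that
$$|\alpha(T)|\leq Ca\varepsilon\leq C^3b\ell\varepsilon/\eta<b\ell/C\leq|\beta([x_1,x_2])|.$$
The interval $\alpha(T)$ starts to the left of $\beta(x_1)$, so it ends to the left of $\beta(x_2)$. Therefore $\alpha(L)\subset\beta([x_0,x_2))$.

The word $\gamma=\beta^{-1}\alpha$ is thus defined on $L$ and maps $L$ into $[x_0,x_2)$. Almost everywhere on $L$,
$$\gamma'\leq C^2a/b\leq C^4\ell/\eta\leq1/2.$$
So $\gamma$ has a contracting fixed point in $[x_0,x_2)$, which is the limit of the points $\gamma^k(x_0)$. It is within $\varepsilon$ of $x_0$, and $\varepsilon$ is arbitrarily small.
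\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
Suppose that, for some $n\geq1$, the words $\alpha_0,\ldots,\alpha_{n-1}$ are defined on $L$ with distortion at most $\log C$, and that the intervals $\alpha_i(T)$, $i<n$, have pairwise disjoint interiors. This is true for $n=1$.

By Lemma \ref{left},
$$|\alpha_{n'}(T)|\leq C\,\frac{|T|}{|J|}\,|\alpha_{n'}(J)|\leq C\varepsilon\rho/\eta\leq\rho.$$
Hence $\alpha_{n'}(L)\subset[y_{n'}-\rho,y_{n'}+\rho]$, and $\alpha_n$ is defined on $L$.

The intervals $\alpha_i(J)$ also have pairwise disjoint interiors. So each point of $\R$ lies in at most four of the intervals $\alpha_i(L)$, $i<n$. The word $\alpha_n$ applies generators successively to the intervals $\alpha_i(L)$, where $i$ runs through the distinct indices $0,\ldots,(n')',n'$. Therefore
$$\dist(\alpha_n,L)\leq\sum_{i<n}\lambda(\alpha_i(L))\leq4\lambda(\R)=\log C.$$

If the interior of $\alpha_n(T)$ meets that of $\alpha_m(T)$ for some $m<n$, we are done. Otherwise our hypothesis holds at rank $n+1$. It cannot hold at all ranks, because some $y_n$ lies in the interior of $T=\alpha_0(T)$.
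\end{proof}

\begin{proof}[Proof of Corollary \ref{foliation}]
The reduction is the same as for the classical theorem. Take finitely many disjoint transverse segments which meet all the leaves of the minimal set and whose endpoints lie outside it. Identify them with disjoint intervals of $\R$. The minimal set meets them in a Cantor set $\Lambda$. By compactness, the holonomy orbits in $\Lambda$ are generated by finitely many holonomy maps, which we can take to be defined on intervals with endpoints outside $\Lambda$. These maps and their inverses form a system whose orbits are dense in $\Lambda$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Infinite minimal sets in $K$}

Let $g\in\dbv$ and let $A$ be an interval. We say that $g$ is \emph{monotone} on $A$ if it agrees on $A\cap K$ with a homeomorphism $\tilde g:A\to\tilde g(A)$ of class $bv$ such that
$$\tilde g(A\cap K)=\tilde g(A)\cap K.$$
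If $\tilde g$ is increasing, we say that $g$ is \emph{increasing} on $A$. In both cases $g$ sends the gaps contained in $A$ to gaps, and we write $g(A)$ for $\tilde g(A)$.

As $g$ is an open map of $K$, the displayed equality holds for any local extension once its domain is small enough. So each point of $K$ lies in an open interval, with endpoints outside $K$, on which $g$ is monotone.

\begin{proposition}\label{contraction}
Let $G$ be a finitely generated subgroup of $\dbv$ with an infinite minimal set $\Lambda$. Then $\Lambda$ is a Cantor set, and there are $g\in G$, $q\in\Lambda$ and a neighbourhood $B$ of $q$ in $K$ such that $g(B)\subset B$ and $g^n\to q$ uniformly on $B$.
\end{proposition}

\begin{proof}
The accumulation points of $\Lambda$ form a nonempty closed invariant set, so $\Lambda$ has no isolated point. For each generator, cover $K$ by finitely many intervals as above. The corresponding extensions and their inverses form a system on $\Lambda$ whose orbits are those of $G$. By Theorem \ref{main}, some word has a contracting fixed point $q\in\Lambda$. On a neighbourhood of $q$ in $K$, this word agrees with an element $g$ of $G$.
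\end{proof}

\begin{proof}[Proof of Corollary \ref{tits}]
Suppose that $G$ has no nonabelian free subgroup. By the theorem of \cite{MM2} quoted above, it preserves a probability measure $\mu$. Let $\Lambda$ be a minimal set in the support of $\mu$. If $\Lambda$ were infinite, Proposition \ref{contraction} would give
$$\mu(B)=\lim_{n\to\infty}\mu(g^n(B))=\mu(\{q\}).$$
Then $q$ would be isolated in the support of $\mu$, which is absurd.
\end{proof}

\section{Groups without free subsemigroups}

In this section, we prove Theorem \ref{semi}. We fix a finitely generated subgroup $G$ of $\dbv$ with no free subsemigroup on two generators. The proof has three steps.
\begin{enumerate}
\item We find a finite index subgroup $G_1$ whose orbit closures all contain a global fixed point.
\item We show that the derived subgroup $G_1'$ acts trivially on a one-sided neighbourhood of a global fixed point which is isolated on that side.
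\item We deduce that $G_1'$ is trivial.
\end{enumerate}

\subsection{Two forbidden configurations}

\begin{lemma}\label{pingpong}
Let $g\in G$, $B\subset K$ and $a\in B$. Suppose that $g(B)\subset B$ and that $g^n\to a$ uniformly on $B$. Then no point of $G.a\setminus\{a\}$ is interior to $B$ in $K$.
\end{lemma}

\begin{proof}
Suppose that $h(a)\neq a$ is interior to $B$, with $h\in G$. If $A$ is a small neighbourhood of $a$ in $B$, then $h(A)\subset B\setminus A$. Take $N$ with $g^N(B)\subset A$. The maps $g^N$ and $hg^N$ send $B$ into disjoint subsets of $B$. So they generate a free semigroup, a contradiction.
\end{proof}

We will use the following observation several times. Suppose that $g$ is increasing on an interval with endpoints in $K$, and that its extension fixes a point in a gap. Then it preserves that gap, so $g$ fixes both of its endpoints.

A \emph{bump} of $g$ is an interval $(a,b)$ which meets $K$ and such that $g$ is increasing on $[a,b]$, the points $a$ and $b$ are fixed points of $g$ in $K$, and $g$ has no fixed point in $(a,b)\cap K$. By the observation, the extension of $g$ has no fixed point in $(a,b)$. Applying Lemma \ref{pingpong} to $g$ or $g^{-1}$, and to $B=K\cap[a,c]$ with $c<b$, we obtain the following.

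\begin{corollary}\label{bump}
If $(a,b)$ is a bump of an element of $G$, then the orbit $G.a$ does not meet $(a,b)$.
\end{corollary}

The second configuration comes from \cite{MM1}. We include the short argument.

\begin{lemma}\label{lamp}
Let $f,h\in G$ and $z\in K$. Suppose that the points $f^n(z)$, $n\geq1$, are distinct and fixed by $h$. Then $h(z)=z$.
\end{lemma}

\begin{proof}
A positive word of length $k$ in the letters $f$ and $fh$ sends $f(z)$ to $f^{k+1}(z)$. By our hypothesis on $G$, two distinct such words are equal in $G$. They must have the same length. After cancelling their common right factor, we get $w_1fh=w_2f$, where $w_1$ and $w_2$ have the same length. Evaluating at $h^{-1}(z)$ gives
$$w_2fh^{-1}(z)=w_1f(z)=w_2f(z).$$
Hence $h^{-1}(z)=z$.
\end{proof}

\subsection{The finite index subgroup $G_1$}

\begin{proposition}\label{G1}
There is a finite index normal subgroup $G_1$ of $G$ whose set $F$ of global fixed points has the following properties.
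\begin{enumerate}
\item The closure of every $G_1$-orbit meets $F$.
\item Every element of $G_1$ is increasing near every point of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
In an infinite minimal set, every point is accumulated by its orbit. So Proposition \ref{contraction} and Lemma \ref{pingpong} show that every minimal set of $G$ is finite.

Let $O$ be a finite orbit. Let $G_O$ be the group of elements of $G$ which fix each point of $O$ and are increasing near it. This is a normal subgroup of finite index, so it has a finite symmetric generating set. For $p\in O$, choose an open interval $U_p\ni p$ on which all these generators are increasing.

Suppose that one of the generators moves a point $y\in U_p\cap K$. Then this generator or its inverse sends $y$ strictly between $p$ and $y$. Its iterates give a strictly monotone sequence, so the orbit of $y$ is infinite. Hence, if $y\in U_p\cap K$ has a finite orbit, every element of $G_O$ fixes $y$ and is increasing near $y$. By normality, the same is true for any point with finite orbit in the invariant open set
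$$W_O=\bigcup_{g\in G,\ p\in O}g(U_p\cap K).$$

Every orbit closure contains a finite orbit, so the sets $W_O$ cover $K$. Extract a finite subcover and let $G_1$ be the intersection of the corresponding groups $G_O$. Then $F$ is the union of the finite orbits of $G$, and the second property holds. Finally, $\overline{G.x}$ meets the invariant set $F$ and is a finite union of translates of $\overline{G_1.x}$. This gives the first property.
\end{proof}

We fix such a subgroup $G_1$ and a finite symmetric generating set $S_1$ of it.

\subsection{Commutators near a fixed point}

\begin{proposition}\label{local}
Let $p\in F$ be accumulated on the left by $K$ and isolated on the left in $F$. Then there is $u<p$ such that every element of $G_1'$ fixes $K\cap(u,p)$ pointwise.
\end{proposition}

The proof rests on the following three lemmas.

\begin{lemma}\label{free}
There are $f\in G_1$ and $u\in K$, with $u<p$, such that $f$ is increasing on $[u,p]$ and $f(y)>y$ for all $y\in K\cap[u,p)$.
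\end{lemma}

We fix $f$ and $u$. Note that $f^n\to p$ on $K\cap[u,p]$.

\begin{lemma}\label{dominate}
For each $h\in G_1$, there is $k\geq1$ such that $f^{-k}(y)<h(y)<f^k(y)$ for all $y\in K\cap[u,p)$ close enough to $p$.
\end{lemma}

\begin{lemma}\label{gaps}
Let $J=(x,x')$ be a gap of $K$ contained in $[u,p]$. Each element of $G_1'$ fixes $f^n(x)$ for all large enough $n$.
\end{lemma}

These lemmas give the proposition at once.

\begin{proof}[Proof of Proposition \ref{local}]
Suppose that $h\in G_1'$ moves the left endpoint $x$ of a gap contained in $[u,p]$. By Lemma \ref{gaps}, there is a largest $n\geq0$ such that $h$ moves $z=f^n(x)$. This contradicts Lemma \ref{lamp}. We conclude because left endpoints of gaps are dense in $K$.
\end{proof}

It remains to prove the lemmas. The first one is a standard consequence of the absence of crossings (compare \cite{Nav2}).

\begin{proof}[Proof of Lemma \ref{free}]
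Choose $u_0\in K$, with $u_0<p$, such that $F\cap[u_0,p)=\emptyset$ and the elements of $S_1$ are increasing on $[u_0,p]$.

Suppose that some $s\in S_1$ has no fixed point in $K\cap[u,p)$, for some $u\in K\cap[u_0,p)$. Then its extension has no fixed point in $[u,p)$ either, and we take $f=s$ or $f=s^{-1}$.

Otherwise, the fixed points of each generator accumulate at $p$ from the left. Take $y\in K\cap(u_0,p)$ such that each generator has a fixed point in $K\cap[u_0,y]$. Any point of $K\cap[y,p)$ is moved by some generator. It therefore lies in a bump of this generator whose closure is contained in $[u_0,p)$.

Among the bumps of generators which contain $y$, choose a bump $(a,b)$ with $b$ maximal, and let $s$ be the corresponding generator. The point $b$ lies in a bump $(a',b')$ of some generator. By maximality, this bump does not contain $y$, so $y\leq a'<b$. Thus $a'\in(a,b)$, and one of the points $s^{\pm1}(a')$ lies in $(a',b)\subset(a',b')$. This contradicts Corollary \ref{bump}.
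\end{proof}

\begin{proof}[Proof of Lemma \ref{dominate}]
It suffices to prove the upper bound, as the lower bound follows by applying it to $h^{-1}$. Choose $v\in K\cap[u,p)$ such that $h$ is increasing on $[v,p]$. Then choose $k\geq1$ with $f^k(v)>h(v)$. The element $g=h^{-1}f^k$ is increasing on $[v,p]$, and $g(v)>v$.

Suppose that $h(y)\geq f^{k+1}(y)$ for some $y\in K\cap[v,p)$, and set $z=f(y)$. Then $g(z)\leq y<z$. So $g$ has a fixed point in $K\cap(v,z)$, and $z$ lies in a bump $(a,b)$ of $g$ with $v<a$ and $b\leq p$. We have $a=g(a)<g(z)\leq y$, hence
$$a<f(a)<f(y)=z<b.$$
This contradicts Corollary \ref{bump}. Therefore $h<f^{k+1}$ on $K\cap[v,p)$.
\end{proof}

The next proof adapts an argument of Hector on stabilizers of points in exceptional minimal sets (see \cite{Ghy}).

\begin{proof}[Proof of Lemma \ref{gaps}]
Set $D=[x,f(x)]$, $D_n=f^n(D)$ and $J_n=f^n(J)\subset D_n$. Let $V$ be the total variation of $\log\tilde f'$ on $[u,p]$, and let $\theta\in(0,1]$ be the essential infimum of $\tilde f'$ on this interval. The intervals $D_n$ have disjoint interiors, so $\dist(f^n,D)\leq V$ for every $n\geq0$. Let $\mathcal J$ be the finite set of gaps contained in $D$ whose length is at least $\frac12\theta e^{-V}|J|$.

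Fix $g\in G_1$. We claim that, for all large $n$,
\begin{equation}\label{finite}
g(J_n)=f^{n+j}(J')\quad\text{with } J'\in\mathcal J \text{ and } |j|\leq k,
\end{equation}
where $k$ depends only on $g$.

Indeed, by Lemma \ref{dominate}, there is $j$ with $|j|\leq k$ such that $g_j=f^{-j}g$ sends $f^n(x)$ into $[f^n(x),f^{n+1}(x))$. Only finitely many elements $g_j$ are involved. So, for large $n$, they are all increasing on $[f^n(x),p]$, with distortion at most $\log2$. The mean slope of $g_j$ on this interval is at least
$$\frac{p-f^{n+1}(x)}{p-f^n(x)}\geq\theta.$$
Hence $g_j(J_n)$ is a gap in $D_n$ of length at least $\frac12\theta|J_n|$. By the distortion bound for $f^n$, the gap $J'=f^{-n}g_j(J_n)$ belongs to $\mathcal J$. This proves the claim.

Now suppose that $h\in G_1'$ moves $f^n(x)$ for infinitely many $n$. The group $G_1$ is countable. By a diagonal argument, we can find a subsequence of these integers along which, for each $g\in G_1$, the pair $(j,J')$ in (\ref{finite}) is eventually constant. Denote its value by $\pi(g)$.

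Order $\mathcal J$ from left to right and $\Z\times\mathcal J$ lexicographically. Then $\pi(g_1)$ and $\pi(g_2)$ compare in the same way as the gaps $g_1(J_n)$ and $g_2(J_n)$, for large $n$ in the subsequence. As elements of $G_1$ are increasing near $p$, the formula
$$g\cdot\pi(g_1)=\pi(gg_1)$$
defines an order-preserving action of $G_1$ on $\pi(G_1)$.

This set contains $\pi(f^j)=(j,J)$ for every $j\in\Z$, so it is order-isomorphic to $\Z$. Therefore $G_1$ acts on it by translations, and $G_1'$ acts trivially. In particular $\pi(h)=\pi(\mathrm{id})$. So $h(J_n)=J_n$ for large $n$ in the subsequence, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{semi}}

We show that $G_1'$ fixes every point $x$ of $K\setminus F$, so that $G_1$ is abelian. By Proposition \ref{G1}, the orbit $G_1.x$ accumulates at a point $q\in F$. Up to a reflection of the line, it does so from the left. We claim that this orbit accumulates from the left at a point $p\in F$ which is isolated on the left in $F$.

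If $q$ is isolated on the left in $F$, take $p=q$. Otherwise, choose $q'\in F$, with $q'<q$, such that the elements of $S_1$ are increasing on $[q',q]$. Then the whole group $G_1$ is increasing on this interval and preserves it. Take $y\in G_1.x\cap(q',q)$ and let $p=\sup G_1.y$. The point $p$ belongs to $F$. No point of $F$ lies in $[y,p)$, since such a point would be an upper bound for the orbit of $y$. This proves the claim.

By Proposition \ref{local}, the group $G_1'$ fixes a point of $G_1.x$. As it is normal in $G_1$, it fixes $x$. \qed

\section{Property (T)}

In this section, we prove Theorem \ref{kazhdan}. We use the following classical facts (see \cite{BHV}). Property (T) passes to quotients and to finite index subgroups, and a discrete group with this property is finitely generated. Its affine isometric actions on Hilbert spaces have fixed points, and its functions conditionally of negative type are bounded.

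Let $G$ be a subgroup of $\dbv$ with property (T). We have to show that $G$ is finite. The first step is the regularization method of Cornulier \cite{Cor} and of Lodha, Matte Bon and Triestino \cite{LMT}. The second uses the variation of the logarithmic derivative as a cocycle, as in \cite{Nav4}.

\begin{lemma}\label{graph}
The action of $G$ on $K$ extends to a finite metric graph $Y\supset K$ in which $K$ has empty interior. Each element acts by a homeomorphism which is piecewise of class $bv$, with finitely many pieces.
\end{lemma}

We first explain how this lemma implies the theorem.

\begin{proof}[Proof of Theorem \ref{kazhdan}]
The points of $Y$ whose valence is not $2$ form a finite invariant set. So $Y$ is a finite union of segments and circles, each of which is preserved, together with its orientation, by a finite index subgroup $H$ of $G$. Let $Z$ be one of them.

For $g\in H$, let $c(g)$ be the derivative of $\log g'$ in the sense of distributions on the interior of $Z$. This is a finite signed measure. The chain rule gives $c(gh)=h^*c(g)+c(h)$. Hence, for the total variation norm,
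$$\|c(gh^{-1})\|=\|c(g)-c(h)\|.$$
The countably many measures $c(g)$ lie in a common space $L^1$, and the distance of $L^1$ is a kernel conditionally of negative type. So $\|c(g)\|$ is bounded by a constant $M$.

As $g$ preserves the length of $Z$, we obtain $e^{-M}\leq g'\leq e^M$ almost everywhere. The images under $H$ of a component of $Z\setminus K$ are thus components whose lengths are bounded below, and there are only finitely many of them.

If $Z$ is a segment, $H$ preserves its order, so it fixes each of these components. If $Z$ is a circle, we get the same conclusion after replacing $H$ with the stabilizer of one component, which has finite index.

Doing this for each $Z$, we obtain a finite index subgroup of $G$ which fixes the endpoints of all the components of $Y\setminus K$. These endpoints are dense in $K$. So this subgroup is trivial and $G$ is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{graph}]
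Let $P$ be the set of unordered pairs of distinct points of $K$, and let $A\subset P$ be the set of pairs which bound a gap. For $g\in G$, we can cut $K$ at finitely many gaps so that $g$ is monotone on the convex hull of each piece. Hence $gA\triangle A$ is finite, and $G$ acts by isometries on the affine Hilbert space $\mathbf 1_A+\ell^2(P)$. Let $\xi$ be a fixed point. The set $A_0=\{\xi>1/2\}$ is $G$-invariant, and $A_0\triangle A$ is finite.

Remove from the convex hull of $K$ the finitely many gaps which do not belong to $A_0$. For each of the finitely many pairs $\{x,y\}\in A_0\setminus A$, attach a segment of length $|x-y|$ joining $x$ to $y$. We obtain a finite metric graph $Y$. The components of $Y\setminus K$ are open segments indexed by $A_0$, and their union is dense. Let $g\in G$ send the segment indexed by $\{x,y\}$ affinely onto the one indexed by $\{g(x),g(y)\}$. This defines an action of $G$ on $Y$.

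Fix $g\in G$. Cut $K$ as above, and also at the gaps which are not in $A_0$. The graph $Y$ is the union of the convex hulls of the resulting pieces and of finitely many segments on which $g$ is affine. On each convex hull, the action of $g$ is obtained from an extension $\tilde g$ of class $bv$ by making it affine on each gap. The new slope on a gap lies between the essential infimum and the essential supremum of $|\tilde g'|$ on that gap. So this operation preserves the bi-Lipschitz bounds and does not increase the variation of the logarithmic derivative. Hence $g$ is continuous and piecewise of class $bv$.
\end{proof}

\end{document}
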